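\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\fT}{\mathfrak T}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title{Random networks with an arbitrary attachment rule:\\
Existence and near-critical size of the giant component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the growing network in which each new vertex links independently to each older vertex, with a probability proportional to a function $f$ of the indegree of the latter. For concave $f$, Dereich and M\"orters characterized the existence of a giant component through the spectral radii of a family of operators. We treat every positive function $f$, with no assumption of concavity, monotonicity or growth. We give a closed formula for the percolation threshold, identify the size of the giant component, and show that a nontrivial phase transition is always of infinite order. If the indegrees have a finite moment of order greater than two, the giant component has relative size $(C+o(1))\exp(-c/\sqrt{p-p_c})$ as $p\downarrow p_c$. Previously only the logarithmic asymptotics were known, for concave $f$. An example shows that the moment condition cannot be omitted.
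\end{abstract}

\section{Introduction}

\subsection{Motivation and background}

In the networks of Barab\'asi and Albert \cite{BA}, vertices arrive one at a time and favour neighbours of high degree. Following Krapivsky and Redner \cite{KR}, one may let the attractiveness of a vertex be a general function $f$ of its degree. It is then natural to ask for which $f$ a positive proportion of the vertices lies in one connected component, and how large this proportion is.

Dereich and M\"orters \cite{DM13} studied these questions for the model they had introduced in \cite{DM09}. They assume that $f$ is concave, with $f(0)\le1$ and all increments less than one. Their main theorem says that there is no giant component precisely if one member of a family $(A_\alpha)$ of operators is compact with spectral radius at most one. They evaluate this criterion for linear $f$. For nonlinear $f$ they give an explicit necessary condition and an explicit sufficient condition, which do not match. The case of constant $f$ goes back to Shepp \cite{Sh} and Durrett and Kesten \cite{DuK}. For linear models with fixed outdegree the percolation threshold was found by Hazra, van der Hofstad and Ray \cite{HHR}.

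Just above the threshold $p_c$ the giant component is very small. Eckhoff, M\"orters and Ortgiese \cite{EMO} proved, for the rules of \cite{DM13} with $0<p_c<1$, that its relative size is $\exp(-(c+o(1))/\sqrt{p-p_c})$. This extends work of Bollob\'as, Janson and Riordan \cite{BJR05} and Riordan \cite{Ri}. One expects the $o(1)$ in the exponent to hide nothing more than a constant factor. For related growing graphs this was predicted by Dorogovtsev, Mendes and Samukhin \cite{DMS}, and Jorritsma, Maillard and M\"orters \cite{JMM} conjecture it for graphs with independent edges and a parameter depending on the graph size. The analogous statement for branching Brownian motion with absorption is a theorem of Berestycki, Berestycki and Schweinsberg \cite{BBS}. For killed branching random walks, the closest results we know are the logarithmic asymptotics of Gantert, Hu and Shi \cite{GHS} and their refinement by B\'erard and Gou\'er\'e \cite{BG}, which leaves a polynomial factor undetermined.

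In this paper we remove all assumptions on $f$ from the main results of \cite{DM13}, and we make the criterion explicit for every $f$; see Theorems~\ref{main1} and~\ref{main2}. We then determine the near-critical size of the giant component up to a factor $1+o(1)$, for a class of rules containing those of \cite{EMO}; see Theorem~\ref{main4}. We always let the network size tend to infinity first, so the finite-size conjecture of \cite{JMM} is not addressed.

As in \cite{BJR07,DM13}, we combine a local approximation by a branching process with sprinkling. Without monotonicity of $f$, however, the stochastic comparisons on which \cite{DM13} rests are not available. Instead we view the network as a union of independent stars and reveal a whole star at a time. The resulting branching random walk has only two types, and its survival probabilities solve a pair of nonlinear convolution equations which can be studied by Fourier analysis.

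Several ideas in this analysis are borrowed. Trigonometric subsolutions are used in \cite{BG}. The description of the survival probability as a travelling wave far from the barrier is due to Derrida and Simon \cite{DS}. Our uniqueness argument for the wave follows the approach of Diekmann and Kaper \cite{DiK} and Carr and Chmaj \cite{CC}.

\subsection{The model}

An \emph{attachment rule} is any function $f\colon\{0,1,2,\ldots\}\to(0,\infty)$. The network $\cG_1$ has one vertex, labelled $1$, and no edges. To pass from $\cG_N$ to $\cG_{N+1}$ we add the vertex $N+1$ and, independently for each $v\le N$, an edge $N+1\to v$ with probability
\[
\frac{f(\text{indegree of $v$ in $\cG_N$})}{N}\wedge1 .
\]
For the rules admitted in \cite{DM13}, which we call \emph{concave rules}, the truncation at $1$ has no effect.

For $p\in(0,1]$ the \emph{percolated network} $\cG_N(p)$ is obtained by retaining each edge of $\cG_N$ independently with probability $p$. Connectivity always refers to the undirected graph. We write $\cC^{(1)}_N$ and $\cC^{(2)}_N$ for the largest and second largest component of $\cG_N(p)$. A \emph{giant component exists} if $\#\cC_N^{(1)}/N$ has a positive deterministic limit in probability. It is \emph{robust} if it exists for every $p\in(0,1]$.

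\subsection{Statement of the main results}

Let $E_0,E_1,\ldots$ be independent standard exponential variables and put
\[
T_k=\sum_{j=0}^{k-1}\frac{E_j}{f(j)},\qquad
q_k=\IE e^{-T_k}=\prod_{j=0}^{k-1}\frac{f(j)}{f(j)+1}.
\]
Thus $T_1<T_2<\cdots$ are the jump times of the pure birth process with rates $f$. The number $q_k$ is the limiting proportion of vertices with indegree at least $k$; see \cite{DM09} or Lemma~\ref{star}. In sums and products the indices of the $T_k$ run over $\IN=\{1,2,\ldots\}$. Define
\begin{align*}
a(\alpha)&=\IE\sum_k e^{-\alpha T_k}
 =\sum_{k=0}^\infty\prod_{j=0}^k\frac{f(j)}{f(j)+\alpha},\\
b(\alpha)&=\IE\sum_{i\ne j}e^{-(1-\alpha)T_i-\alpha T_j}
 =\sum_{i=1}^\infty q_i\sum_{k=i}^\infty\Bigl(\prod_{j=i}^k\frac{f(j)}{f(j)+\alpha}
 +\prod_{j=i}^k\frac{f(j)}{f(j)+1-\alpha}\Bigr).
\end{align*}
We allow complex $\alpha$ when the series converge at $\re\alpha$. We abbreviate $a=a(\frac12)$ and $b=b(\frac12)$. Both numbers lie in $(0,\infty]$.

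\begin{theo}[Existence of a giant component]\label{main1}
Let $f$ be any attachment rule and $p\in(0,1]$. A giant component exists in $(\cG_N(p))$ if and only if
\[
p>p_c(f):=\frac1{a+\sqrt b}.
\]
In particular, the unpercolated network has a giant component if and only if $a+\sqrt b>1$, and this component is robust if and only if $a+b=\infty$.
\end{theo}

\begin{remark}
For concave rules, Theorem~\ref{main1} closes the gap between the two conditions in \cite[Proposition~1.10]{DM13}. The link with the criterion of \cite{DM13} is that the operator $A_\alpha$ has rank at most two, and its nonzero eigenvalues $\rho$ solve $(\rho-a(\alpha))(\rho-a(1-\alpha))=b(\alpha)$. We shall not use this.
\end{remark}

The size of the giant component is described by a branching random walk with two types, $U$ and $W$. It is a reorganization of the idealized neighbourhood tree of \cite{DM13}. The vertex $v$ corresponds to the position $\log(N/v)$. A $W$-particle represents all edges at a vertex, and a $U$-particle represents its edges to older vertices.

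An \emph{idealized star} is a copy of $(T_k,\chi_k)_{k\in\IN}$, where the $\chi_k$ are independent Bernoulli$(p)$ variables, independent of $(T_k)$. Particles reproduce independently, as follows.
\begin{itemize}
\item A $W$-particle at $x$ samples one idealized star. It has a $U$-child at $x$, and a $W$-child at $x-T_k$ for each $k$ with $\chi_k=1$.
\item A $U$-particle at $x$ samples, independently for each $i\in\IN$, a Poisson process of idealized stars with intensity $pe^{-T_i}\,d\IP$. Each of these stars gives it a $U$-child at $x+T_i$, called the \emph{centre}, and a $W$-child at $x+T_i-T_j$ for each $j\ne i$ with $\chi_j=1$.
\end{itemize}
Particles with negative position are removed, together with their descendants. Let $\fT$ be the resulting tree, started from a $W$-particle at a standard exponential position. Let $\#\fT$ be its number of $U$-particles, and put $\theta(f,p)=\IP(\#\fT=\infty)$.

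\begin{theo}[Component sizes]\label{main2}
For every attachment rule $f$ and every $p\in(0,1]$,
\[
\frac{\#\cC_N^{(1)}}N\to\theta(f,p)\quad\text{and}\quad\frac{\#\cC_N^{(2)}}N\to0\qquad\text{in probability.}
\]
For each $k\in\IN$, the proportion of vertices in components of size $k$ converges in probability to $\IP(\#\fT=k)$.
\end{theo}

The remaining two theorems concern the emergence of the giant component.

\begin{theo}[Infinite order]\label{main3}
If $0<p_c=p_c(f)<1$, then there is $c>0$ such that $\theta(f,p)\le\exp(-c/\sqrt{p-p_c})$ for all $p>p_c$ sufficiently close to $p_c$.
\end{theo}

For exact asymptotics we need the limiting indegree distribution to have a finite moment of some order greater than two. Equivalently, there are $C,\eta>0$ with
\begin{equation}\label{mom}
q_k\le Ck^{-2-\eta}\qquad\text{for all }k\in\IN.
\end{equation}
This holds whenever $\limsup f(k)/k<\frac12$. By \cite[Theorem~1.6]{DM13} a concave rule has $p_c>0$ exactly if $\lim f(k)/k<\frac12$, so all such rules are covered.

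\begin{theo}[Near-critical size]\label{main4}
Suppose that $f$ satisfies \eqref{mom} and $p_c=p_c(f)\le1$. Then $p_c>0$, and there is a constant $C_f\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] If $p_c<1$, then, as $p\downarrow p_c$,
\[
\theta(f,p)\sim C_f\exp\Bigl(-\frac{c_f}{\sqrt{p-p_c}}\Bigr),\qquad
c_f=\frac{\pi p_c}2\biggl(\frac{a'(\frac12)^2+a''(\frac12)\sqrt b+\frac12b''(\frac12)}{2\sqrt b}\biggr)^{1/2}.
\]
\item[(ii)] More generally, let $f_n\to f$ pointwise, where the $f_n$ satisfy \eqref{mom} with common constants, and let $p_n\to p_c$ with $p_c(f_n)<p_n\le1$. Let $a_n,b_n$ be the functions associated with $f_n$. For large $n$ the equation
\begin{equation}\label{disp}
\bigl|1-p_na_n(\tfrac12+i\xi)\bigr|^2=p_n^2\,b_n(\tfrac12+i\xi)
\end{equation}
has a smallest positive solution $\xi_n$. We have $\xi_n\to0$ and $\theta(f_n,p_n)\sim C_f\,e^{-\pi/(2\xi_n)}$.
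\end{enumerate}
\end{theo}

The constant $C_f$ is identified in \eqref{const}, though not in closed form.

\subsection{Examples}

\subsubsection{Linear attachment rules}

Let $f(k)=\gamma k+\beta$ with $0\le\gamma<\frac12$. For $\gamma<\alpha<1-\gamma$, telescoping gives
\[
\sum_{k=i}^\infty\prod_{j=i}^k\frac{f(j)}{f(j)+\alpha}=\frac{f(i)}{\alpha-\gamma},
\qquad \sum_{i=1}^\infty q_if(i)=\frac{\beta(\beta+\gamma)}{1-2\gamma}.
\]
Therefore
\[
a(\alpha)=\frac\beta{\alpha-\gamma},\qquad b(\alpha)=\frac{\beta(\beta+\gamma)}{(\alpha-\gamma)(1-\alpha-\gamma)}.
\]
For $p=1$, Theorem~\ref{main1} returns the critical value $\beta_c=(\frac12-\gamma)^2/(1-\gamma)$ of \cite{DM13}, and \eqref{disp} reduces to $\xi^2=(1-\gamma)(\beta-\beta_c)$. Hence, for some $C_\gamma\in(0,\infty)$,
\[
\theta(f,1)\sim C_\gamma\exp\Bigl(-\frac{\pi}{2\sqrt{(1-\gamma)(\beta-\beta_c)}}\Bigr)
\qquad\text{as }\beta\downarrow\beta_c .
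\]
The logarithmic version of this statement is in \cite[Corollary~1.3]{EMO}. The case $\gamma=0$ is Dubins' model.

\subsubsection{Rules with asymptotic slope one half}

For concave rules, robustness is equivalent to $\lim f(k)/k\ge\frac12$, and also to infinite variance of the indegrees \cite[Theorem~1.6 and Remark~1.7]{DM13}. The next example shows that both equivalences fail for general increasing rules. It also shows that \eqref{mom} cannot be dropped from Theorem~\ref{main4}.

\begin{prop}\label{example}
For $s>\frac12$ let $f(k)=\frac{k+2}2\bigl(1+\frac s{\log(k+2)}\bigr)^{-1}$. The limiting indegree distribution has finite variance, and $p_c=0$ if and only if $s\le1$. If $s>1$ is close enough to $1$, then $0<p_c<1$ and there is $c>0$ such that
\[
\theta(f,p)\le\exp\bigl(-c\,(p-p_c)^{-1/(s-1)}\bigr)\qquad\text{for all $p>p_c$ close to $p_c$.}
\]
\end{prop}

\subsection{Overview}

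Section~\ref{se2} contains two facts on the evolution of degrees. In Section~\ref{se3} we decide when $\fT$ survives, and prove Theorem~\ref{main3} and Proposition~\ref{example}. Section~\ref{se4} compares a truncated network with a truncated tree. Theorems~\ref{main1} and~\ref{main2} are proved in Section~\ref{se5}, and Theorem~\ref{main4} in Section~\ref{se6}. Two general lemmas on convolution equations are in the Appendix. The letters $c,C$ denote positive finite constants which may differ between occurrences.

\section{Properties of the degree evolutions}\label{se2}

The first lemma will show that vertices of large degree carry few edges, however irregular $f$ is, as long as $\sum q_k<\infty$.

\begin{lemma}\label{tail}
The expected number $y_k(N)$ of vertices of $\cG_N$ with indegree at least $k$ satisfies $y_k(N)\le Nq_k$.
\end{lemma}

\begin{proof}
This is clear if $k=0$ or $N=1$. With $t=(f(k)/N)\wedge1$, induction on $N$ gives
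\[
y_{k+1}(N+1)=(1-t)y_{k+1}(N)+ty_k(N)\le Nq_{k+1}+f(k)(q_k-q_{k+1})=(N+1)q_{k+1}.\qedhere
\]
\end{proof}

The \emph{$M$-star} with \emph{centre} $v$ consists of the first $M$ edges pointing to $v$ in $\cG_N$, or of all of them if there are fewer. The other endpoints of these edges are its \emph{leaves}. By the definition of the model, stars with different centres are independent.

\begin{lemma}\label{star}
Fix $M\in\IN$ and $\eps>0$. Uniformly in $0\le d\le M$ and $\eps N<j_0<\cdots<j_d\le N$, the probability that the $M$-star with centre $j_0$ has exactly the leaves $j_1,\ldots,j_d$ equals
$(1+O(1/N))\,N^{-d}\psi_d(j_0/N,\ldots,j_d/N)$, where
\[
\psi_d(s_0,\ldots,s_d)=s_d^{\,f(d)\mathbf 1\{d<M\}}\prod_{k=0}^{d-1}\frac{f(k)}{s_{k+1}}\Bigl(\frac{s_k}{s_{k+1}}\Bigr)^{f(k)}.
\]
Moreover, $\psi_d(s_0,\cdot)$ is the density of $(s_0e^{T_1},\ldots,s_0e^{T_d})$ on the event that exactly $d$ of the numbers $s_0e^{T_1},\ldots,s_0e^{T_M}$ are at most one.
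\end{lemma}

\begin{proof}
For large $N$ we have $f(k)<\eps N$ for all $k<M$. A vertex of indegree $k<M$ at time $i>\eps N$ keeps this indegree up to time $j\le N$ with probability
\[
\prod_{l=i}^{j-1}\Bigl(1-\frac{f(k)}l\Bigr)=(1+O(1/N))(i/j)^{f(k)}.
\]
It then gains an edge in the next step with probability $f(k)/j$. Multiplying these factors gives the first claim. The second holds because the $T_{k+1}-T_k$ are independent and exponential with rates $f(k)$.
\end{proof}

\section{Properties of the survival probabilities}\label{se3}

\subsection{The fixed point equations}

Suppose first that $\sum q_k=\infty$. Then every $U$-particle has infinitely many $U$-children, so that $\theta(f,p)=1$. If $\sum q_k<\infty$, then $T_k\to\infty$ almost surely, and each particle has finitely many children in $[0,\infty)$. In both cases $\{\#\fT=\infty\}$ agrees almost surely with the event that no generation is empty, which we call \emph{survival}.

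Let $u(x)$ and $w(x)$ be the survival probabilities for a start from a $U$-particle, respectively a $W$-particle, at $x$. They vanish for $x<0$, and $u\le w$. They are nondecreasing, since a shift to the right cannot cause a removal. We have
\begin{equation}\label{theta}
\theta(f,p)=\int_0^\infty e^{-x}w(x)\,dx .
\end{equation}
If $\sum q_k<\infty$, conditioning on the first generation gives
\begin{equation}\label{fix}
u=\Phi(u,w),\qquad w=\Psi(u,w)\qquad\text{on }[0,\infty),
\end{equation}
where $\Phi(u,w)(x)=1-e^{-I(x)}$ and
\begin{align*}
I(x)&=p\,\IE\sum_ie^{-T_i}\Bigl[1-\bigl(1-u(x+T_i)\bigr)\prod_{j\ne i}\bigl(1-pw(x+T_i-T_j)\bigr)\Bigr],\\
\Psi(u,w)(x)&=1-\bigl(1-u(x)\bigr)\,\IE\prod_k\bigl(1-pw(x-T_k)\bigr).
\end{align*}

To linearize these maps, define measures $A$ and $B$ on $\IR$, with total masses $a$ and $b$, by
\[
\int\varphi\,dA=\IE\sum_ke^{-T_k/2}\varphi(T_k),\qquad
\int\varphi\,dB=\IE\sum_{i\ne j}e^{-(T_i+T_j)/2}\varphi(T_j-T_i).
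\]
Both are absolutely continuous, and $B$ is symmetric. Define $A_m$ and $B_m$ in the same way, using only those indices $k\le m$ for which $T_k\le m$.

For a measure $\mu$ we write $\check\mu$ for its reflection at the origin, and put
\[
\mu*\varphi(x)=\int\varphi(x-t)\,\mu(dt),\qquad \hat\mu(z)=\int e^{-zt}\mu(dt).
\]
Functions are identified with measures through their densities. To any pair of measurable functions $u,w\colon\IR\to[0,1]$ we associate
\[
h(x)=e^{-x/2}u(x),\qquad g(x)=e^{-x/2}w(x).
\]
We shall often use that, for $y_k\in[0,1]$ with finite sum $Y$,
\begin{equation}\label{elem}
Y-(Y\wedge Y^2)\le1-e^{-Y}\le1-\prod_k(1-y_k)\le Y.
\end{equation}

\begin{lemma}\label{lin}
\textup{(a)} For any two pairs $(u,w)$ and $(u',w')$,
\begin{align*}
e^{-x/2}|\Psi(u,w)-\Psi(u',w')|&\le|h-h'|+pA*|g-g'|,\\
e^{-x/2}|\Phi(u,w)-\Phi(u',w')|&\le p\check A*|h-h'|+p^2B*|g-g'|.
\end{align*}
\textup{(b)} For $m\in\IN$ and $0<\vartheta<1$ there is $\eps(m,\vartheta)>0$ with the following property. If $u,w\le\eps(m,\vartheta)$ on $[x-m,x+m]$, then at the point $x$,
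\[
e^{-x/2}\Psi(u,w)\ge\vartheta\,(h+pA_m*g),\qquad
e^{-x/2}\Phi(u,w)\ge\vartheta\,(p\check A_m*h+p^2B_m*g).
\]
This remains true if $\Phi$ and $\Psi$ are formed using only the indices $k\le m$ with $T_k\le m$.
\end{lemma}

\begin{proof}
Put
\begin{equation}\label{Y}
Y=u(x)+p\sum_kw(x-T_k),\qquad Y_i=u(x+T_i)+p\sum_{j\ne i}w(x+T_i-T_j).
\end{equation}
By the definition of $A$ and $B$,
\begin{equation}\label{EY}
\IE Y=e^{x/2}(h+pA*g)(x),\qquad p\,\IE\sum_ie^{-T_i}Y_i=e^{x/2}(p\check A*h+p^2B*g)(x).
\end{equation}
Part (a) follows from these identities, applied to $(|u-u'|,|w-w'|)$, because $|\prod(1-y_k)-\prod(1-y_k')|\le\sum|y_k-y_k'|$ and $y\mapsto1-e^{-y}$ is a contraction on $[0,\infty]$.

For (b), note that discarding indices decreases $\Phi$ and $\Psi$. Once this is done, $Y,Y_i\le(m+1)\eps$ and $I(x)\le m(m+1)\eps$. The claim then follows from \eqref{elem} and the truncated form of \eqref{EY}.
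\end{proof}

\subsection{An upper bound}

For $a<\infty$ and $L\ge1$ put $\omega(L)=a-\sup_{|\xi|\ge1/L}|\hat A(i\xi)|$. Every term of the series $\hat A(i\xi)=a(\frac12+i\xi)$ contains the factor with $j=0$. Hence $|\hat A(i\xi)|\le a\,(1+\xi^2/(f(0)+\frac12)^2)^{-1/2}$, and so
\begin{equation}\label{gap}
\omega(L)\ge cL^{-2}.
\end{equation}

\begin{prop}\label{upper}
Suppose that $pa<1$ and $b<\infty$, and put $\varrho(p)=pa+p^2b/(1-pa)$. If $L\ge1$ satisfies $\varrho(p)\le1+p\,\omega(L)/8$, then $\theta(f,p)\le8a\,e^{-L/2}/\omega(L)$.
\end{prop}

\begin{proof}
Let $h,g$ be associated with the survival probabilities. They belong to $L^2(\IR)$, whose norm we denote by $\|\cdot\|$. By \eqref{fix} and Lemma~\ref{lin}(a) with $u'=w'=0$,
\[
g\le h+pA*g,\qquad h\le p\check A*h+p^2B*g .
\]
The second inequality gives $\|h\|\le p^2b\|g\|/(1-pa)$.

Let $g_L=g\mathbf 1_{[0,L]}$ and $\omega=\omega(L)$. Then $\|g-g_L\|\le e^{-L/2}$. By the Cauchy--Schwarz inequality $|\hat g_L(i\xi)|^2\le L\|g_L\|^2$. The frequencies $|\xi|<1/L$ therefore carry at most a fraction $1/\pi<\frac12$ of $\|g_L\|^2=\frac1{2\pi}\int|\hat g_L(i\xi)|^2d\xi$. Consequently
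\[
\|A*g_L\|^2\le\tfrac12\bigl(a^2+(a-\omega)^2\bigr)\|g\|^2\le(a-\omega/4)^2\|g\|^2 .
\]
Altogether $\|g\|\le(\varrho(p)-p\omega/4)\|g\|+pae^{-L/2}$, and thus $\|g\|\le8ae^{-L/2}/\omega$. Finally $\theta(f,p)\le\|g\|$ by \eqref{theta}.
\end{proof}

If $p\le p_c$, then $pa<1$ and $\varrho(p)\le1$. Letting $L\to\infty$ and using \eqref{gap}, we obtain
\begin{equation}\label{sub}
\theta(f,p)=0\qquad\text{for }p\le p_c .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main3}]
Since $p_ca<1$, we have $\varrho(p)\le1+C(p-p_c)$ for $p>p_c$ close to $p_c$. By \eqref{gap}, Proposition~\ref{upper} applies with $L$ a small multiple of $(p-p_c)^{-1/2}$. It gives $\theta(f,p)\le CL^2e^{-L/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{example}]
Here $\IE T_k=2\log k+2s\log\log k+O(1)$ and $\sum f(k)^{-2}<\infty$. So the $T_k$ have bounded variances, and $\IE e^{-\alpha T_k}$ is of order $(k\log^sk)^{-2\alpha}$ for each $\alpha>0$. It follows that $\sum kq_k<\infty$, and that $a=\infty$ if and only if $s\le1$. For $s>1$, Minkowski's inequality gives $\sqrt b\le\sum\sqrt{q_k}<\infty$. By monotone convergence $a\to\infty$ as $s\downarrow1$, so $0<p_c<1$ for $s$ slightly larger than $1$.

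Fix such an $s$. For large $t$ and $e^{3t/4}\le k\le e^t$, Chebyshev's inequality gives $\IE[e^{-T_k/2};\,t\le T_k\le3t]\ge c/(k\log^sk)$. Summing over $k$ yields $A([t,3t])\ge ct^{1-s}$. Hence, for small $\xi>0$,
\[
a^2-|\hat A(i\xi)|^2=\iint\bigl(1-\cos\xi(t-t')\bigr)A(dt)A(dt')\ge cA([0,1])\,A([1/\xi,3/\xi])\ge c\,\xi^{s-1}.
\]
Together with \eqref{gap} this gives $\omega(L)\ge cL^{1-s}$. Now apply Proposition~\ref{upper} with $L$ a small multiple of $(p-p_c)^{-1/(s-1)}$.
\end{proof}

\subsection{Survival of a truncated tree}

Define the subtree $\fT_M$ of $\fT$ by using only indices $i,j,k\le M$ in the reproduction rules, and by discarding every star sampled by a $U$-particle whose centre lies beyond $M$. If the root lies beyond $M$, then $\fT_M$ is empty. The trees $\fT_M$ increase to $\fT$.

\begin{prop}\label{lower}
If $p>p_c$, then $\theta(f,p)>0$ and $\IP(\#\fT_M=\infty)\uparrow\theta(f,p)$ as $M\to\infty$.
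\end{prop}

\begin{proof}
Choose $m\ge2$ so large that $p_0=1/(\hat A_m(0)+\hat B_m(0)^{1/2})<p$. Consider the real equation
\[
|1-p'\hat A_m(i\xi)|^2=p'^2\hat B_m(i\xi)
\]
for $p'$. At $\xi=0$ it has the simple root $p_0$, and $1-p_0\hat A_m(0)>0$. We can therefore fix $0<\xi\le\pi/(4m)$ and a root $p'\in(0,p)$ such that $\zeta=1-p'\hat A_m(i\xi)$ is nonzero with $|\arg\zeta|\le\pi/4$. The functions $g_0(x)=\cos\xi x$ and $h_0(x)=\re(\zeta e^{i\xi x})$ then solve
\[
g_0=h_0+p'A_m*g_0,\qquad h_0=p'\check A_m*h_0+p'^2B_m*g_0 .
\]
Let $g_1,h_1$ be their positive parts, restricted to $[-\pi/\xi,\pi/\xi]$. These functions vanish for $|x|>3\pi/(4\xi)$, and $A_m,B_m$ are carried by $[-m,m]$. Hence $g_1,h_1$ satisfy the same relations on $\IR$ with $\le$ in place of $=$.

Put $\vartheta=p'/p$, $g=\eps'g_1(\cdot-\pi/\xi)$ and $h=\eps'\vartheta^{-1}h_1(\cdot-\pi/\xi)$. Then
\[
g\le\vartheta\,(h+pA_m*g),\qquad h\le\vartheta\,(p\check A_m*h+p^2B_m*g).
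\]
Let $\eps'>0$ be small and $M\ge2\pi/\xi+m$. By Lemma~\ref{lin}(b) and induction on $n$, the truncated process started at $x\in[0,M]$ reaches generation $n$ with probability at least $e^{x/2}h(x)$ for type $U$, and at least $e^{x/2}g(x)$ for type $W$. In particular, it survives with positive probability from a $U$-particle anywhere in some open subinterval of $(0,\infty)$.

Call an infinite line of descent \emph{tame} if it is preserved by the truncation for some $M$. A $U$-particle at $0$ has a $U$-child in the above interval with positive probability, so it starts a tame line with some probability $c_0>0$. By shifting, every particle in $[0,\infty)$ starts a tame line with probability at least $c_0$.

Given the first $n$ generations of $\fT$, the probability that $\fT$ has a tame line is thus at least $c_0$ whenever generation $n$ is not empty. By L\'evy's zero--one law, a tame line exists almost surely on survival. Both claims follow.
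\end{proof}

\section{The exploration process}\label{se4}

Fix $M\in\IN$. Let $\cH_N$ be the subgraph of $\cG_N(p)$ formed by the vertices in $(e^{-M}N,N]$ and the retained edges of their $M$-stars. Let $X_N^M(k)$ be the number of vertices in components of $\cH_N$ of size at least $k$, divided by $N$.

\begin{prop}\label{local}
For every $k\in\IN$ we have $X_N^M(k)\to\IP(\#\fT_M\ge k)$ in probability.
\end{prop}

\begin{proof}
In this proof a star is an $M$-star with centre in $\cH_N$, together with the information which of its edges are retained. We explore $\cH_N$ by tasks of two kinds.
\begin{itemize}
\item A \emph{$W$-task} at $v$ reveals the star with centre $v$. It creates a $U$-task at $v$ and a $W$-task at each retained leaf.
\item A \emph{$U$-task} at $v$ reveals all unrevealed stars having $v$ as a retained leaf. It creates $U$-tasks at their centres and $W$-tasks at their other retained leaves.
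\end{itemize}
The new centres and leaves at which tasks are created are said to be \emph{found}. Choose $V$ uniformly from $\{1,\ldots,N\}$. If $V$ belongs to $\cH_N$, declare it found, start with a $W$-task at $V$, and proceed in breadth-first order. Stop when no task is left, when at least $k$ vertices have been found, or when a vertex is found twice. We call the last event a \emph{collision}. At most $2k$ tasks are performed. Without a collision, the outcome tells us whether the component of $V$ has size at least $k$.

By Lemma~\ref{star}, a star has one prescribed vertex among its leaves with probability $O(N^{-1})$, and two with probability $O(N^{-2})$. Before each task fewer than $k$ stars have been revealed. Given the history, the others are independent, and each is conditioned only on not having any of at most $k$ given vertices as a retained leaf. This conditioning event has probability $1-O(1/N)$.

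A $W$-task therefore causes a collision with probability $O(1/N)$. A $U$-task at $v$ causes one only if a newly revealed star contains a found vertex other than $v$, or two newly revealed stars share a vertex other than $v$. This has probability
\[
O\bigl(N^{-1}+N\cdot N^{-2}+N^2\cdot N^{-3}+N^3\cdot N^{-4}\bigr)=O(1/N),
\]
where the terms distinguish whether the vertex in question is a centre or a leaf.

Give a task at $v$ the position $\log(N/v)$. Consider any sequence of histories whose next task is at $v$, with $v/N\to s\in(e^{-M},1)$. For a $W$-task, Lemma~\ref{star} shows directly that the created tasks converge in law to the children in $\fT_M$ of a $W$-particle at $-\log s$.

For a $U$-task, the stars are selected independently, each with probability $O(1/N)$. They therefore converge to a Poisson process, provided their intensity converges weakly. By Lemma~\ref{star} and Riemann approximation, the rescaled stars with $d$ leaves, of which $v$ is the $i$th, have the limiting intensity
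\[
p\,\psi_d(s_0,\ldots,s_d)\big|_{s_i=s}\;\mathbf 1\{s_0>e^{-M}\}\prod_{0\le l\le d,\ l\ne i}ds_l .
\]
Substitute $s_0=se^{-t_i}$ and $s_l=s_0e^{t_l}$. The Jacobian is $e^{-t_i}s_1\cdots s_d$. The intensity becomes $pe^{-t_i}\mathbf 1\{t_i-\log s<M\}$ times the density of $(T_1,\ldots,T_d)$ on the event that exactly $d$ of the positions $-\log s+T_i-T_l$, $l\le M$, are nonnegative. The other edges are retained independently. This is the reproduction law in $\fT_M$ of a $U$-particle at $-\log s$.

Since $\log(N/V)$ is asymptotically standard exponential, induction over the tasks shows that the exploration converges in law to the same exploration of $\fT_M$. Each found vertex corresponds to exactly one $U$-particle. Hence $\IE X_N^M(k)\to\IP(\#\fT_M\ge k)$.

Finally, continue with a second exploration from an independent uniform vertex. The number of vertices found in the first one is tight, so all estimates above remain valid. With probability tending to one the two explorations do not meet, and they converge jointly to independent copies. Thus $\IE[X_N^M(k)^2]\to\IP(\#\fT_M\ge k)^2$, which completes the proof.
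\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{se5}

We cannot sprinkle by perturbing $f$, because additional edges may make a vertex less attractive. Instead we use stars whose centres are slightly too old to belong to $\cH_N$. The union bound over partitions below is a classical device; see \cite{AKS}.

\begin{lemma}[Sprinkling]\label{sprinkle}
For all $M\in\IN$ and $\eps>0$ there is $k\in\IN$ such that $\#\cC_N^{(1)}/N\ge X_N^M(k)-3\eps$ with probability tending to one.
\end{lemma}

\begin{proof}
The $2$-stars with centres in $(\frac12e^{-M}N,e^{-M}N]$ are independent of each other and of $\cH_N$. By Lemma~\ref{star}, each has any two prescribed vertices of $\cH_N$ as retained leaves with probability at least $cN^{-2}$. So two disjoint sets of at least $\eps N$ vertices of $\cH_N$ are joined by one of these stars, except with probability at most $e^{-c_1N}$. Here $c_1>0$ does not depend on $k$.

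Condition on $\cH_N$ and let $\Lambda$ be the union of its components of size at least $k$. These components can be split into two groups in at most $2^{N/k}$ ways. Choose $k>1/c_1$. With probability tending to one, the two groups are then joined in every split in which both contain at least $\eps N$ vertices.

Assume that this event occurs. If a component of $\cG_N(p)$ contains at least $\eps N$ vertices of $\Lambda$, it misses fewer than $\eps N$ of them. If there is no such component, then $\#\Lambda<3\eps N$. Indeed, otherwise some union of components would contain between $\eps N$ and $2\eps N$ vertices of $\Lambda$, and it would be joined to the rest. In both cases the claim holds.
\end{proof}

Define $X_N(k)$ like $X_N^M(k)$, with $\cG_N(p)$ in place of $\cH_N$. We claim that
\begin{equation}\label{XN}
X_N(k)\to\IP(\#\fT\ge k)\qquad\text{in probability.}
\end{equation}
The lower bound follows from $X_N(k)\ge X_N^M(k)$ and Proposition~\ref{local} by letting $M\to\infty$. If $\sum q_k=\infty$ the limit equals one, and nothing more is needed.

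Suppose that $\sum q_k<\infty$. By Lemma~\ref{tail}, the expected number of edges of $\cG_N(p)$ outside $\cH_N$ is at most $N(Me^{-M}+\sum_{l>M}q_l)$. Each such edge touches at most two components of $\cH_N$. Therefore
\[
\IE\bigl[X_N(k)-X_N^M(k)\bigr]\le e^{-M}+2k\Bigl(Me^{-M}+\sum_{l>M}q_l\Bigr),
\]
which vanishes as $M\to\infty$. This proves \eqref{XN}, and with it the last statement of Theorem~\ref{main2}.

We have $\#\cC_N^{(1)}+\#\cC_N^{(2)}\le NX_N(k)+2k$ for every $k$. By \eqref{XN}, for each $\eps>0$ this sum is at most $(\theta(f,p)+\eps)N$ with probability tending to one. If $p\le p_c$, then $\theta(f,p)=0$ by \eqref{sub}, and we are done.

If $p>p_c$, Lemma~\ref{sprinkle} and Proposition~\ref{local} give $\#\cC_N^{(1)}/N\ge\IP(\#\fT_M=\infty)-4\eps$ with probability tending to one. By Proposition~\ref{lower} the right-hand side can be made arbitrarily close to $\theta(f,p)$, which is positive. This proves both theorems.\qed

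\section{Proof of Theorem \ref{main4}}\label{se6}

We first prove (ii). The idea is that $g$ solves a linear convolution equation up to two localized errors. One is at the barrier, and the other is at the point $L$ where $w$ becomes of order one. Their Fourier transforms have to cancel at the frequency $\xi$, and this determines $L$ up to $o(1)$.

Throughout this section we drop the index $n$ from all objects associated with $(f_n,p_n)$. Objects associated with the critical limit carry a star. All statements are for large $n$, and constants do not depend on $n$.

\subsection{The linearized equation}

Let $S_\alpha=\sum_ke^{-\alpha T_k}$ and $S_\alpha^{>m}=\sum_{k>m}e^{-\alpha T_k}$. For $1/(2+\eta)<\alpha<1$ and $m\ge0$, Minkowski's inequality gives
\begin{equation}\label{mink}
\IE\bigl[(S_\alpha^{>m})^{1/\alpha}\bigr]^\alpha\le\sum_{k>m}q_k^\alpha .
\end{equation}
By \eqref{mom} the right-hand side is bounded and tends to zero as $m\to\infty$, uniformly in $n$.

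From now on $\alpha=\frac12-\delta$, where $\delta\in(0,\frac16]$ is so small that $\alpha(2+\eta)>1$. We use the submultiplicative norm $\|\mu\|_\delta=\int e^{\delta|t|}|\mu|(dt)$. The terms of $A$ and $B$ involving an index larger than $m$ have total norm at most $\IE S_\alpha^{>m}$ and $2\IE[S_{1-\alpha}S_\alpha^{>m}]$, respectively. By H\"older's inequality and \eqref{mink}, these bounds are finite, and uniformly small for large $m$. In particular $a_*,b_*<\infty$, so $p_*>0$.

Each single term of $A$ or $B$ is a multiple of a convolution of exponential laws with rates $f(j)+\frac12$, or of its reflection. It therefore converges in norm as $n\to\infty$. Hence $A\to A_*$ and $B\to B_*$ in $\|\cdot\|_\delta$. Since $p_*a_*<1$, we may decrease $\delta$ so that $p_*\|A_*\|_\delta<1$. Then the measures
\[
R=\sum_{l=0}^\infty(p\check A)^{*l},\qquad K=pA+p^2R*B
\]
converge in $\|\cdot\|_\delta$ to $R_*$ and $K_*$. For $|\re z|\le\delta$,
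\begin{equation}\label{Delta}
\hat K(z)-1=\frac{\Delta(z)}{1-pa(\frac12-z)},\qquad
\Delta(z)=p^2b(\tfrac12+z)-\bigl(1-pa(\tfrac12+z)\bigr)\bigl(1-pa(\tfrac12-z)\bigr).
\end{equation}
The functions $\Delta$ and $\Delta_*$ are even, and $\Delta_*(0)=0$. So $K_*$ is a probability measure with mean zero. It has a density, and a variance $\sigma^2\in(0,\infty)$.

In particular $\hat K_*(it)\ne1$ for real $t\ne0$. By the Riemann--Lebesgue lemma, $\hat K_*$ tends to zero at infinity, uniformly in the strip. After decreasing $\delta$ a last time, the double zero at the origin is thus the only zero of $\hat K_*-1$ in $|\re z|\le\delta$.

By Hurwitz's theorem, $\Delta$ has exactly two zeros near the origin, and they tend to $0$. On the imaginary axis $\Delta$ is real. We have $\Delta(0)>0$ because $p>p_c(f)$ and $pa<1$, while $\Delta_*(it)<0$ for small $t\ne0$. So the two zeros are $\pm i\xi$, where $\xi\to0$ is the smallest positive solution of \eqref{disp}. By the maximum principle, $(\hat K(z)-1)/(z^2+\xi^2)\to(\hat K_*(z)-1)/z^2$ uniformly near the origin. Consequently
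\begin{equation}\label{scal}
\xi^{-2}\bigl(\hat K(z\xi)-1\bigr)\to\tfrac12\sigma^2(1+z^2)\qquad\text{for every }z>0 .
\end{equation}

\subsection{A priori estimates}

Let $u,w$ be the survival probabilities and $h,g$ the associated functions.

\begin{lemma}\label{harnack}
There is $\eps>0$, independent of $n$, such that $L=\inf\{x\ge0\colon w(x)\ge\eps\}$ is finite and
\begin{equation}\label{apriori}
g(x)\le Cg(0)e^{\delta x},\qquad w(L+x)\le Ce^{\alpha x}\qquad\text{for all }x\in\IR .
\end{equation}
\end{lemma}

\begin{proof}
For $x\ge0$, keeping only $i=2$ and $j=1$ gives $I(x)\ge p^2\,\IE[e^{-T_2};T_2-T_1\ge1]\,w(x+1)$. Since $w\ge u=1-e^{-I}$, it follows that
\begin{equation}\label{loc}
w(x)\le w(x+1)\le Cw(x)\qquad\text{for }x\ge0 .
\end{equation}
In particular $w(0)>0$, by Proposition~\ref{lower}.

Let $(X_k)$ be a random walk with $X_0=0$ and step law $\check K_*$. For $\ell\in\IN$ consider the two events
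\[
F_\pm=\bigl\{X_k\in(-\ell,2\ell)\text{ for all }k\le\ell^2,\ \ X_{\ell^2}\in(\pm\ell,\pm\ell+\delta\ell)\bigr\}.
\]
By Donsker's theorem their probabilities have positive limits as $\ell\to\infty$. Fix $\ell$ such that both exceed $2e^{-\delta\ell/2}$.

For $m\ge2$ put $\vartheta=1-1/m$ and
\[
K'=\vartheta pA_m+\vartheta^2p^2\sum_{l=0}^{m-1}(\vartheta p\check A_m)^{*l}*B_m .
\]
If first $n\to\infty$ and then $m\to\infty$, this measure tends to $K_*$ in total variation. Fix $m$ such that, for large $n$, the $\ell^2$-fold product of $\check K'$ gives both $F_+$ and $F_-$ a mass of at least $e^{-\delta\ell/2}$. Define $L\in[0,\infty]$ with $\eps=\eps(m,\vartheta)$.

By \eqref{fix} and Lemma~\ref{lin}(b), on $[0,L-m)$ we have
\[
g\ge\vartheta(h+pA_m*g),\qquad h\ge\vartheta(p\check A_m*h+p^2B_m*g).
\]
Using the second inequality $m$ times gives $g\ge K'*g$ on $[0,L-m^2)$. Iterate this $\ell^2$ times, keeping only paths in $F_\pm$. Monotonicity of $w$ means that $g(y+t)\ge e^{-t/2}g(y)$ for $t\ge0$. We conclude that
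\[
g(x)\ge e^{-\delta\ell}g(x\pm\ell)\qquad\text{for }\ell\le x<L-m^2-2\ell .
\]
Chain these inequalities, and use \eqref{loc} for the remaining stretches, which have bounded length. This gives
\begin{equation}\label{har}
g(x)\le Ce^{\delta|x-y|}g(y)\qquad\text{for all real }x,y\in[0,L].
\end{equation}

If $L=\infty$, then $0<g(0)\le Ce^{\delta y-y/2}$ for all $y\ge0$, which is impossible. So $L<\infty$, and $g(L)\ge ce^{-L/2}$ by \eqref{loc}. The first bound in \eqref{apriori} follows from \eqref{har} with $y=0$, since $g(x)\le e^{-L/2}\le Cg(L)$ for $x>L$. The second follows from \eqref{har} with $y=L$ if $x\le0$, and is trivial if $x>0$.
\end{proof}

Put $G=e^{L/2}g$, so that $G(L+x)=e^{-x/2}w(L+x)\le Ce^{-\delta x}$. Write
\begin{equation}\label{defect}
K*G-G=\kappa+r(\cdot-L),
\end{equation}
where $\kappa$ and $r(\cdot-L)$ are the restrictions of the left-hand side to $(-\infty,0)$ and $[0,\infty)$, respectively. For a function $\varphi\ge0$ we denote its mass by $\langle\varphi\rangle=\int\varphi$ and its barycentre by $\bar\varphi=\langle\varphi\rangle^{-1}\int x\varphi(x)\,dx$.

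\begin{lemma}\label{errors}
For all $x\in\IR$,
\[
0\le\kappa(x)\le CG(0)e^{-\delta|x|},\qquad 0\le r(x)\le Ce^{-\delta|x|}.
\]
Moreover, $\langle\kappa\rangle\ge cG(0)$ and $\langle r\rangle\ge c$.
\end{lemma}

\begin{proof}
On $(-\infty,0)$ we have $\kappa=K*G$, so the bound on $\kappa$ follows from \eqref{apriori}. Also $\langle\kappa\rangle\ge K((-\infty,-1))\int_0^1G\ge cG(0)$.

On $[0,\infty)$ define
\[
r_1=h+pA*g-g,\qquad r_2=p\check A*h+p^2B*g-h .
\]
Both are nonnegative by Lemma~\ref{lin}(a). The measure $R$ is carried by $(-\infty,0]$, and $R*(h-p\check A*h)=h$. Hence
\[
K*g-g=r_1+R*r_2\qquad\text{on }[0,\infty).
\]
Thus $r\ge0$. Moreover $r(x)\le K*G(L+x)\le Ce^{-\delta x}$.

For the bound in the other direction, let $\nu=(1-\alpha)/\alpha\in(1,2]$, so that $y\wedge y^2\le y^\nu$ for $y\ge0$. With $Y,Y_i$ as in \eqref{Y}, we obtain from \eqref{fix}, \eqref{elem} and \eqref{EY} that
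\[
e^{x/2}r_1(x)\le\IE Y^\nu,\qquad
e^{x/2}r_2(x)\le\IE\sum_ie^{-T_i}Y_i^\nu+\Bigl(\IE\sum_ie^{-T_i}Y_i\Bigr)^\nu .
\]
By \eqref{apriori}, $Y\le Ce^{\alpha(x-L)}(1+S_\alpha)$ and $Y_i\le Ce^{\alpha(x-L+T_i)}(1+S_\alpha)$. Since $\alpha\nu=1-\alpha$, both right-hand sides are at most
\[
Ce^{(1-\alpha)(x-L)}\Bigl(\IE\bigl[(1+S_\alpha)^{1/\alpha}\bigr]+\IE\bigl[S_{1-\alpha}(1+S_\alpha)\bigr]^\nu\Bigr).
\]
The expectations are bounded by \eqref{mink} and H\"older's inequality. So $r_1(x)$ and $r_2(x)$ are at most $Ce^{-L/2}e^{\delta(x-L)}$. As $\|R\|_\delta$ is bounded, $r(x)\le Ce^{\delta x}$ follows.

Finally, $\sum y_k-1+\prod(1-y_k)$ is nondecreasing in each $y_k\in[0,1]$, and hence at least $y_1y_2$. For $x\ge L+1$ this gives
\[
e^{x/2}r_1(x)\ge p^2\,\IE[w(x-T_1)w(x-T_2)]\ge p^2\eps^2\,\IP(T_2<1).
\]
Therefore $\langle r\rangle\ge c$.
\end{proof}

\subsection{The position of the front}

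\begin{lemma}\label{front}
We have $\langle\kappa\rangle/\langle r\rangle\to1$ and $L=\pi/\xi+\bar\kappa-\bar r+O(\xi)$. The barycentres are bounded, so $L\to\infty$.
\end{lemma}

\begin{proof}
Transforming \eqref{defect} gives
\begin{equation}\label{trans}
(\hat K(z)-1)\,\hat G(z)=\hat\kappa(z)+e^{-zL}\hat r(z)\qquad\text{for }|\re z|<\delta .
\end{equation}
By Lemma~\ref{errors}, both $\varphi=\kappa$ and $\varphi=r$ satisfy $\varphi(x)\le C\langle\varphi\rangle e^{-\delta|x|}$. Hence $\bar\varphi$ is bounded and $\hat\varphi(z)=\langle\varphi\rangle e^{-z\bar\varphi}(1+O(|z|^2))$ as $z\to0$, uniformly in $n$.

The left-hand side of \eqref{trans} vanishes at $z=i\xi$. Comparing moduli gives $\langle\kappa\rangle/\langle r\rangle\to1$. Comparing arguments gives
\[
\xi\,(L+\bar r-\bar\kappa)=(2j+1)\pi+O(\xi^2)
\]
for an integer $j\ge0$, which may depend on $n$.

It remains to show that $j=0$ for large $n$. Otherwise $\xi L\to\lambda\in[3\pi,\infty]$ along a subsequence. By \eqref{scal} and \eqref{trans}, for every $z>0$,
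\[
\frac{\sigma^2\xi^2}{2\langle r\rangle}\,\hat G(z\xi)\to\frac{1+e^{-z\lambda}}{1+z^2}
=\int_0^\infty e^{-zy}\bigl(\sin y+\mathbf 1\{y>\lambda\}\sin(y-\lambda)\bigr)\,dy,
\]
where the terms involving $\lambda$ are absent if $\lambda=\infty$. The left-hand sides are Laplace transforms of nonnegative measures on $[0,\infty)$. A finite pointwise limit of such transforms is again one \cite[Section~XIII.1, Theorem~2a]{Fe}. But the density on the right is negative on $(\pi,2\pi)$. This contradicts the uniqueness theorem for Laplace transforms.
\end{proof}

By \eqref{theta} we have $\theta(f,p)=e^{-L/2}\int_0^\infty e^{-x/2}G(x)\,dx$. Put $H=G/\langle\kappa\rangle$. Then Lemma~\ref{front} yields
\begin{equation}\label{product}
\theta(f,p)\,e^{\pi/(2\xi)}\sim\Bigl(e^{-\bar\kappa/2}\int_0^\infty e^{-x/2}H(x)\,dx\Bigr)\Bigl(\langle r\rangle\,e^{\bar r/2}\Bigr).
\end{equation}

\subsection{Convergence of the prefactor}

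We show that each factor in \eqref{product} converges along a further subsequence of any subsequence, and that the limit is always the same.

\emph{The first factor.} The functions $e^{x/2}H(x)$ are nondecreasing, and $H(x)\le Ce^{\delta x}$ by Lemmas~\ref{harnack} and~\ref{errors}. By Helly's theorem, $H\to H_*$ pointwise along a subsequence. Then $K*H\to K_**H_*$ pointwise, by dominated convergence and $\|K-K_*\|_\delta\to0$.

Since $L\to\infty$ and $\langle\kappa\rangle\sim\langle r\rangle\ge c$, equation \eqref{defect} shows that $\kappa/\langle\kappa\rangle$ converges pointwise to $\kappa_*=K_**H_*-H_*$. The convergence is dominated by $Ce^{-\delta|x|}$. So $\kappa_*$ has mass one and vanishes on $[0,\infty)$, and the first factor converges to the corresponding expression in $H_*$ and $\kappa_*$.

By Lemma~\ref{A1}, $H_*(x)-2\sigma^{-2}x^+$ is bounded. In particular the limit of the first factor is positive. If $H_*'$ is another subsequential limit, then $D=|H_*-H_*'|$ is bounded, vanishes on $(-\infty,0)$, and satisfies $D\le K_**D$. Lemma~\ref{A2} gives $D=0$.

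\emph{The second factor.} Along a subsequence, $u(L+\cdot)$ and $w(L+\cdot)$ converge pointwise to nondecreasing functions $u_*$ and $w_*$, with $u_*(x)\le w_*(x)\le1\wedge Ce^{\alpha x}$. We claim that
\begin{equation}\label{wave}
u_*=\Phi_*(u_*,w_*),\qquad w_*=\Psi_*(u_*,w_*)\qquad\text{on }\IR .
\end{equation}
Indeed, discarding all indices larger than $m$ changes the right-hand sides of \eqref{fix} at $L+x$ by at most
\[
Ce^{\alpha x}\,\IE\bigl[(1+S_{1-\alpha})S_\alpha^{>m}+(1+S_\alpha)S_{1-\alpha}^{>m}\bigr].
\]
By \eqref{mink} this is small for large $m$, uniformly in $n$, and the same holds for the limiting pair. With finitely many indices we can pass to the limit by bounded convergence. Here we use that the $T_k$, built from fixed variables $E_j$, converge almost surely, and that the limiting points $x\pm T_k$ and $x+T_i-T_j$ are almost surely continuity points of $u_*$ and $w_*$. This proves \eqref{wave}.

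Let $h_*,g_*$ be associated with $(u_*,w_*)$. Then $G(L+\cdot)\to g_*$. As before, $r\to r_*=K_**g_*-g_*$ pointwise, dominated by $Ce^{-\delta|x|}$. So the second factor converges to $\langle r_*\rangle e^{\bar r_*/2}\in(0,\infty)$.

Replacing $(u_*,w_*)$ by $(u_*,w_*)(\cdot+t)$ preserves \eqref{wave}, and replaces $r_*$ by $e^{t/2}r_*(\cdot+t)$. This multiplies $\langle r_*\rangle$ by $e^{t/2}$ and leaves $\langle r_*\rangle e^{\bar r_*/2}$ unchanged. It therefore suffices to show that two subsequential limits $(u_*,w_*)$ and $(u_*',w_*')$, shifted so that $\langle r_*\rangle=\langle r_*'\rangle=1$, satisfy $g_*=g_*'$.

Lemma~\ref{A1}, applied after a reflection, shows that both $g_*$ and $g_*'$ differ from $2\sigma^{-2}(-x)^+$ by a bounded function. Hence $D=|g_*-g_*'|$ is bounded. It tends to zero at $+\infty$. With $D_1=|h_*-h_*'|$, Lemma~\ref{lin}(a) and \eqref{wave} give
\[
D\le D_1+p_*A_**D,\qquad D_1\le p_*\check A_**D_1+p_*^2B_**D .
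\]
Iterate the second inequality. The remainder $(p_*\check A_*)^{*l}*D_1(x)$ is at most $(p_*a_*)^le^{-x/2}$, which tends to zero. So $D_1\le p_*^2R_**B_**D$, and hence $D\le K_**D$. Lemma~\ref{A2} gives $D=0$.

We have shown that \eqref{product} converges to
\begin{equation}\label{const}
C_{f_*}=\langle r_*\rangle\,e^{(\bar r_*-\bar\kappa_*)/2}\int_0^\infty e^{-x/2}H_*(x)\,dx\in(0,\infty).
\end{equation}
Interlacing two sequences admissible in (ii) gives another admissible sequence. So the constant depends only on the limiting rule, and (ii) is proved.

To deduce (i), keep the rule fixed. The function $\Delta$ in \eqref{Delta} is analytic in $(p,z^2)$ near $(p_c,0)$. Using $1-p_ca=p_c\sqrt b$, its partial derivatives at this point are
\[
2\sqrt b\qquad\text{and}\qquad p_c^2\bigl(a'(\tfrac12)^2+a''(\tfrac12)\sqrt b+\tfrac12b''(\tfrac12)\bigr)>0 .
\]
The implicit function theorem gives $\xi^2=(\pi/(2c_f))^2(p-p_c)(1+O(p-p_c))$. Hence $\pi/(2\xi)=c_f/\sqrt{p-p_c}+o(1)$, and (i) follows from (ii).\qed

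\appendix
\section{Appendix}

In the following two lemmas $K$ is an absolutely continuous probability measure on $\IR$ with mean zero and variance $\sigma^2\in(0,\infty)$, and all functions are measurable.

Let $\iota$ be the unit mass at the origin. We use the weighted form of Wiener's lemma \cite[Chapter~III]{GRS}: if $\mu$ is absolutely continuous, $\|\mu\|_\delta<\infty$, and $1+\hat\mu(z)\ne0$ for $|\re z|\le\delta$, then $\iota+\mu$ has a convolution inverse of finite $\|\cdot\|_\delta$-norm.

\begin{lemma}\label{A1}
Let $0<\delta<1$. Suppose that $\|K\|_\delta<\infty$, and that $\hat K(z)\ne1$ for all $z\ne0$ with $|\re z|\le\delta$. If $|G(x)|\le Ce^{\delta x}$ and $r=K*G-G$ satisfies $|r(x)|\le Ce^{-\delta|x|}$ on $\IR$, then $G(x)-2\sigma^{-2}x^+\int r$ is bounded on $\IR$.
\end{lemma}

\begin{proof}
Let $\phi(x)=x^+$ and $J=K*\phi-\phi$. As $K$ has mean zero, $J(t)=\int(s-t)^+K(ds)$ for $t\ge0$, and $J(t)=\int(t-s)^+K(ds)$ for $t<0$. Thus $\|J\|_\delta<\infty$ and $\hat J(z)=(\hat K(z)-1)/z^2$.

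The measure $Q=\iota-K+J$ has the transform $(1-z^2)(\hat K(z)-1)/z^2$. This has no zero in the strip and equals $\sigma^2/2$ at the origin. So $Q$ has an inverse $Q^{-1}$ of finite norm and total mass $2\sigma^{-2}$.

The bound on $G$ justifies the use of Fubini's theorem, which gives $J*G=\phi*r$. Since $\phi$ is Lipschitz, $Q*G=\phi*r-r$ differs from $\phi\int r$ by a bounded function. For the same reason $Q^{-1}*\phi-2\sigma^{-2}\phi$ is bounded. The claim follows from $G=Q^{-1}*(Q*G)$.
\end{proof}

\begin{lemma}\label{A2}
Let $D\ge0$ be bounded with $D\le K*D$ on $\IR$. If $D$ tends to zero at $+\infty$ or at $-\infty$, then $D=0$.
\end{lemma}

\begin{proof}
Let $(X_k)$ be the random walk started at $x$ with step law $\check K$. Then $(D(X_k))$ is a bounded submartingale. The walk is almost surely unbounded in both directions, so the almost sure limit of $D(X_k)$ is zero. Hence $D(x)\le\lim\IE D(X_k)=0$.
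\end{proof}

\end{document}
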